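\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\nl}{n_l}
\newcommand{\Nb}{\overline{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Tr}{{\rm Tr}}
\def\MSbar{\overline{\mathrm{MS}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setlength{\parskip}{0.2cm}

\begin{titlepage}
\vspace*{2.0cm}
\begin{center}
{\LARGE \bf On the Singlet--Octet Difference in Threshold Resummation for
Top Quark Pairs at Three Loops\par}
\vspace{3.0cm}
{\large \bf Abstract}
\end{center}

We derive the three-loop soft function, including its constant term, for the
threshold production of a color octet top quark pair in gluon fusion. Through
this order it is exactly a product of powers of two known quantities, the color
singlet soft function and the jet function of a boosted heavy quark. This fixes
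the soft-radiation part of the difference between the singlet and octet
three-loop matching coefficients; the virtual part remains unknown. For quark
annihilation we obtain the three-loop soft function up to one color-suppressed
constant. For all channels we give the three-loop wide-angle anomalous dimension
in closed form, which completes the Sudakov exponent of the total cross section
at N$^3$LL accuracy. Unlike at lower orders, the singlet--octet difference depends on
the initial state.
\end{titlepage}

%
\section{Introduction}
\label{sec:intro}

The total cross section for top quark pair production is known at
next-to-next-to-leading order (NNLO) \cite{CFM}, and the LHC measures it with
comparable precision. A full calculation at the next order is not available.
Information beyond NNLO therefore comes mostly from the partonic threshold, where
soft-gluon effects can be summed to all orders. The same region is now studied
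in its own right in connection with toponium \cite{Toponium}.

Let $m$ be the pole mass of the top quark, $\hat s$ the squared partonic energy,
and $N$ the Mellin moment conjugate to $4m^2/\hat s$. At large $N$ the cross section for
$ij=q\bar q,gg$ is a sum over the color states ${\bf I}$ in which the pair is
produced \cite{KS,BCMN,BFS1},
\begin{equation}
\label{eq:sigma}
\sigma_{ij}(N)=\sum_{\bf I}\sigma^{\rm Born}_{ij,{\bf I}}(N)\,
\sigma^{\rm H}_{ij,{\bf I}}\,\Delta_{ij,{\bf I}}(N)\,,
\end{equation}
with
\begin{equation}
\label{eq:Delta}
\ln\Delta_{ij,{\bf I}}=\int_0^1 dz\,\frac{z^{N-1}-1}{1-z}\left[
\int_{\mu^2}^{4m^2(1-z)^2}\frac{dq^2}{q^2}A_{ij}(\as(q))
+D_{ij,{\bf I}}\big(\as(2m(1-z))\big)\right].
\end{equation}
As in Ref.~\cite{CM}, we keep in $\ln\Delta$ only the positive powers of
$L=\ln\Nb$, where $\Nb=Ne^{\gamma_E}$, and assign all constants to the hard
(matching) coefficients $\sigma^{\rm H}$. Also as there, Eq.~(\ref{eq:sigma}) leaves
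out the potential interaction of the two quarks, which forms a separate factor at
leading power \cite{BFS2}. Two gluons can form a symmetric and an antisymmetric
octet. At threshold only ${\bf 1}$ and ${\bf 8}_S$ are present in the Born
approximation, and ${\bf 8}_A$ starts two orders later \cite{BCF}.

Czakon and Mitov \cite{CM} pointed out that the matching coefficients depend on
the color state, and computed them at one loop. Their result implies
\begin{equation}
\label{eq:CM}
\frac{\sigma^{\rm H}_{gg,{\bf 8}_S}}{\sigma^{\rm H}_{gg,{\bf 1}}}
=1+\frac{\as}{\pi}\,C_A\left(2-\frac{\pi^2}{8}\right)+{\cal O}(\as^2)\,.
\end{equation}
The next order has since been settled. The two-loop term of $D_{ij,{\bf 8}}$ was
found in Refs.~\cite{BFS1,CMS}, the two-loop octet soft function in
Ref.~\cite{CF}, and the two-loop matching coefficients in Ref.~\cite{BCF}. Soft
functions for a pair in general kinematics have also reached two loops
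\cite{WXYZ,Bell}.

Piclum and Schwinn \cite{PS} went one step further and built a partial N$^3$LL
resummation. They had to leave the three-loop soft anomalous dimension of the
octet as a free parameter. Liu and Schalch \cite{LS} later computed the three-loop
correlation among one massive and two massless partons in the infrared poles of
amplitudes, and their work has been extended in Refs.~\cite{GZ,QXYY}. These results
concern poles only. To our knowledge the finite part of the three-loop threshold soft
function has been obtained only for colorless final states \cite{Anastasiou,LMSZ}.

It is this finite part that enters the matching coefficients. The factorization of
Refs.~\cite{BFS1,BFS2} gives
\begin{equation}
\label{eq:HS}
\sigma^{\rm H}_{ij,{\bf I}}\,\Delta_{ij,{\bf I}}(N)
=H_{ij,{\bf I}}(\mu)\,S_{ij,{\bf I}}(\ell,\as(\mu))\,,
\qquad \ell=\ln\frac{\mu\Nb}{2m}\,,
\end{equation}
where $H$ contains the hard virtual corrections and the soft function $S$ contains
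the real radiation. Both are renormalized in the $\MSbar$ scheme.

The purpose of this article is to determine $S$ at three loops. We show that
\begin{equation}
\label{eq:main}
S_{gg,{\bf 8}_S}=\big(S_{gg,{\bf 1}}\big)^{1/2}\,
\big(m\widetilde B\big)^{C_A/C_F}\,\big[1+{\cal O}(\as^4)\big]\,.
\end{equation}
Here $\widetilde B$ is the position-space jet function for boosted heavy quarks
\cite{JSS}. It belongs to a different problem, event shapes in $e^+e^-$
annihilation, and was recently computed at three loops \cite{CBMS}. Equation~(\ref{eq:main}) is a
special case of a formula valid for any colors, from which we also obtain the
three-loop term of $D_{ij,{\bf I}}$ in every channel. The idea of fixing a
three-parton quantity from two-parton ones was used for the two-loop anomalous
dimension in Ref.~\cite{BFS1}. We apply it to the whole soft function and carry it to
three loops. At that order it fails in general, but we will see that it survives in the
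dominant channel at the LHC.

%
\section{Results}
\label{sec:results}

We write $a=\as/(4\pi)$, where $\as$ runs with $\nl$ massless flavors, and expand
any quantity as $f=\sum_n a^n f^{(n)}$. The gauge group is $SU(N_c)$ with $T_F=1/2$.

At leading power, soft gluons couple only to the total charge of a pair at rest
\cite{BFS1,CF}. The soft function therefore contains three Wilson lines. The lines
$Y_1$ and $Y_2$ are incoming and run along $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$.
The line $Y_3$ is outgoing and runs along $v=(n+\bar n)/2$. We let them carry arbitrary
representations, with generators $\T_k$ and Casimirs $C_k$. Before renormalization,
\begin{equation}
\label{eq:S}
S=\sum_{f}e^{-NE_f/m}\,
\Big\|\,\langle f|\,{\rm T}\,[Y_1Y_2Y_3]\,|0\rangle\;|c\rangle\Big\|^2 ,
\qquad (\T_1+\T_2+\T_3)|c\rangle=0\,,
\end{equation}
where $E_f$ is the energy of the radiated state $f$ and $|c\rangle$ is the normalized
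color tensor of the hard vertex.

Our first step is to find how $S$ can depend on the representations. The sum over
colors joins each line in the amplitude to its partner in the conjugate amplitude, so
that they form a single path-ordered line. The weight $e^{-NE_f/m}$ is a product over the radiated
particles. The non-Abelian exponentiation theorem \cite{GLSW,GSW} thus applies to
these three joined lines, as was already used in Ref.~\cite{LS}. It states that
$S=\langle c|e^{\bf W}|c\rangle$, where ${\bf W}$ contains only the color factors of
graphs that stay connected when the Wilson lines are removed. The coefficients of
these color factors do not depend on the representations of the lines.

A connected graph with $k$ attachments to the lines and $l$ internal loops is of order
$a^{k-1+l}$. A commutator of two generators on one line lowers $k$, so we may
symmetrize the generators on each line. Through $a^3$ there are three cases.

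For $k=2$ the graph is proportional to $\delta^{ab}$. It gives $C_i$ or
$\T_i\cdot\T_j$, and color conservation turns the latter into
$(C_k-C_i-C_j)/2$, where $(i,j,k)$ is a permutation of $(1,2,3)$.

For $k=3$ there is at most one loop, and the graph is proportional to $f^{abc}$. The
$d^{abc}$ term of the quark triangle cancels between its two orientations, because the
weight in Eq.~(\ref{eq:S}) is even under charge conjugation. After symmetrization only
$f^{abc}\T_1^a\T_2^b\T_3^c$ is left. It annihilates $|c\rangle$, as one sees by
substituting $\T_3=-\T_1-\T_2$ and using $f^{abc}\T^a_i\T_i^b=\frac i2C_A\T_i^c$.

For $k=4$ the graph is a tree and is built from $f^{ade}f^{bce}$. This tensor vanishes
when symmetrized in any three indices, which leaves
\begin{equation}
{\cal T}_{iijk}=\tfrac12 f^{ade}f^{bce}\{\T_i^a,\T_i^b\}\,\T_j^c\T_k^d\,,\qquad
{\cal T}_{iijj}=\tfrac14 f^{ade}f^{bce}\{\T_i^a,\T_i^b\}\{\T_j^c,\T_j^d\}\,.
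\end{equation}
We substitute $\T_k=-\T_i-\T_j$ in the first of these. On a single line one has
$f^{ade}f^{bce}\T^b\T^a\T^d=\frac14C_A^2\T^c$ and $f^{ade}f^{bce}\T^a\T^b\T^d=0$.
Acting on $|c\rangle$, therefore,
\begin{equation}
\label{eq:Tid}
{\cal T}_{iijk}=-{\cal T}_{iijj}-\frac{C_A^2}{8}\,\T_i\cdot\T_j\,.
\end{equation}
The left side is symmetric in $j,k$ and the right side in $i,j$. Hence all
${\cal T}_{iijk}$ equal one operator ${\bf X}$, a known property of three-parton
states \cite{LS,QXYY}. This operator vanishes if any of the three lines is colorless.

It follows that through three loops ${\bf W}$ is a linear combination of $C_1$, $C_2$,
$C_3$ and ${\bf X}$. The coefficients of $C_1$ and $C_2$ are equal by the symmetry
$n\leftrightarrow\bar n$. Each of our color states is an eigenvector of ${\bf X}$, with
an eigenvalue that we call $X$. This is automatic for $q\bar q$ and for the singlet, where the
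color tensor is unique. For the two gluonic octets it holds because ${\bf X}$ commutes with the
exchange of lines 1 and 2. We can thus write
\begin{equation}
\label{eq:general}
\ln S=(C_1+C_2-C_3)\,u(\ell)+C_3\,b(\ell)+X\,w(\ell)+{\cal O}(a^4)\,,
\qquad w={\cal O}(a^3)\,,
\end{equation}
with three functions $u$, $b$, $w$ that are the same for all representations. The argument holds in
$d=4-2\epsilon$ dimensions. Coupling renormalization and the minimal subtraction of poles act
linearly on $\ln S$, so Eq.~(\ref{eq:general}) holds for the renormalized function
as well.

Two of the three functions can be identified by making one line colorless. For $C_3=0$
we have $\ln S=2C_1u$, so $u$ is fixed by the soft function of Drell--Yan and Higgs
production. For $C_2=0$ we have $C_1=C_3$ and $\ln S=C_3b$. What remains in this case is
one light-like and one time-like line, with the energy measured in the rest frame of the
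latter. In the fundamental representation this is the operator that defines
$m\widetilde B(x)$, see Eq.~(2.7) of Ref.~\cite{CBMS}. The variables are related by
$ix=N/(2m)$, so that the logarithm $\widetilde L$ of that paper is our $\ell$. There is one
difference: the light-like line is outgoing in $\widetilde B$ and incoming here.

This difference has no effect. Consider the amplitude $\langle f|{\rm T}[Y_nY_v]|0\rangle$
with both lines outgoing and radiated momenta $k_j$. The Feynman rules for an incoming
light-like line follow from the replacement $n\to-n$, with the $i0$ of the eikonal
propagators held fixed. Replace $n$ by $\lambda n$. For $\lambda>0$ no diagram changes,
since each vertex on the line comes with one eikonal propagator. In the Feynman parameter
representation, $\lambda$ enters polynomially in the numerator, and otherwise only through
the second graph polynomial ${\cal F}-i0$. The operator vertex absorbs the total momentum.
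Each spanning two-forest therefore contributes to ${\cal F}$ the term $-P^2$ with a
non-negative weight, where $P$ is the sum of the outgoing momenta in the tree that does not
contain this vertex. The eikonal limit is a rescaling of the parameters and preserves these signs.
Since $n^2=0$,
\begin{equation}
{\cal F}={\cal F}_0-\lambda\Big(c_0\,n\cdot v+\sum_j c_j\,n\cdot k_j\Big),
\qquad c_0,c_j\ge0\,,
\end{equation}
with ${\cal F}_0$ real and independent of $\lambda$. All scalar products in the bracket are
positive. For ${\rm Im}\,\lambda\geq0$ the quantity ${\cal F}-i0$ thus stays in the lower half
plane, and the amplitude is analytic in $\lambda$. It is constant for $\lambda>0$, so it takes
the same value at $\lambda=-1$. The argument needs every other line and particle to be outgoing,
which is the case once line 2 is removed. We conclude that
\begin{equation}
\label{eq:ub}
u=\frac{1}{2C_A}\ln S_{gg,{\bf 1}}\,,\qquad
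b=\frac{1}{C_F}\ln\big(m\widetilde B\big)\,.
\end{equation}

Next we compute $X$ for the octet states. Let $T^a$ be the generators of the incoming parton,
and define $(F^a)_{bc}=-if^{abc}$ and $(D^a)_{bc}=d^{abc}$. The color tensor is a set of
matrices $V^x$, where $x$ is the color of the pair. It equals $t^x$ for $q\bar q$, $F^x$ for
${\bf 8}_A$ and $D^x$ for ${\bf 8}_S$. We use the form ${\bf X}={\cal T}_{3312}$. The product
$\T_1^a\T_2^b$ acts as $V\to-T^aVT^b$, and $f^{ade}f^{bce}(F^cF^d)_{yx}=\Tr(F^aF^bF^yF^x)$. Thus
\begin{equation}
X=-\frac12\,\Tr\big(F^aF^b\{F^x,F^y\}\big)\,
\frac{\Tr(T^aV^xT^bV^y)}{\Tr(V^zV^z)}\,.
\end{equation}
We insert the standard $SU(N_c)$ identity
\begin{equation}
\Tr(F^aF^bF^xF^y)=\delta^{ay}\delta^{bx}
+\frac12\big(\delta^{ab}\delta^{xy}+\delta^{ax}\delta^{by}\big)
+\frac{N_c}{4}\big(f^{aye}f^{bxe}+d^{aye}d^{bxe}\big)\,.
\end{equation}
In all three cases $T^aV^xT^a=(C_1-N_c/2)V^x$ and
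$f^{axe}T^aV^x=-f^{axe}V^xT^a=\frac i2N_cV^e$. With $P=T^aV^a$ and $U^e=d^{axe}T^aV^x$ we get
\begin{equation}
X=-\frac12\left(C_1-\frac{N_c}{2}\right)-\frac32\,\frac{\Tr P^2}{\Tr V^zV^z}
-\frac{N_c}{4}\left(\frac{\Tr\,U^eU^e}{\Tr V^zV^z}-\frac{N_c^2}{4}\right).
\end{equation}
The remaining contractions, with $\kappa=(N_c^2-4)/(2N_c)$ and $D^zD^z=2\kappa$, are
\begin{equation}
\label{eq:X}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccc|c}
 & P & U^e & \Tr P^2/\Tr V^2 & \Tr\,U^2/\Tr V^2 & X\\ \hline
q\bar q,\ {\bf 8} & C_F & \kappa\,t^e & C_F & \kappa^2 & -N_c/4\\
gg,\ {\bf 8}_A & N_c & \frac12N_cD^e & N_c & (N_c^2-4)/4 & -3N_c/2\\
gg,\ {\bf 8}_S & 0 & \kappa\,F^e & 0 & (N_c^2-4)/4 & 0
\end{array}
\end{equation}
The eigenvalue vanishes for the symmetric octet, for every $N_c$. The function $w$ therefore
drops out of this channel, and Eqs.~(\ref{eq:general}) and (\ref{eq:ub}) give
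Eq.~(\ref{eq:main}).

We now make the result explicit, starting with the constants. Equation~(\ref{eq:general}) gives
\begin{equation}
\label{eq:r}
r(a)\equiv\ln\frac{S_{ij,{\bf 8}}}{S_{ij,{\bf 1}}}\bigg|_{\ell=0}
=C_A\,\big[b(0)-u(0)\big]+X\,w_3\,a^3+{\cal O}(a^4)\,,
\end{equation}
where $w_3=w^{(3)}(0)$. This is a pure number, since ${\bf X}$ arises only from color factors without
internal loops. At $\ell=0$ the known one- and two-loop coefficients \cite{JSS,LZ} are
$u^{(1)}=\pi^2/6$, $b^{(1)}=4+\pi^2/6$ and
\begin{align}
u^{(2)}&=C_A\left(\frac{1214}{81}+\frac{67\pi^2}{108}-\frac{11\zeta_3}{9}-\frac{\pi^4}{6}\right)
-\nl\left(\frac{164}{81}+\frac{5\pi^2}{54}-\frac{2\zeta_3}{9}\right),\\
b^{(2)}&=C_A\left(\frac{5918}{81}+\frac{139\pi^2}{108}-\frac{101\zeta_3}{9}-\frac{17\pi^4}{180}\right)
-\nl\left(\frac{1124}{81}+\frac{5\pi^2}{54}-\frac{2\zeta_3}{9}\right).
\end{align}
At three loops $u^{(3)}=c_3^s/(2C_a)$, with $c_3^s$ from Ref.~\cite{LMSZ} as listed in Appendix C of
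Ref.~\cite{LZ}. Likewise $b^{(3)}=\tilde b_{30}/C_F$, with $\tilde b_{30}$ from Section 4.3 of
Ref.~\cite{CBMS}. Both constants are known analytically, so Eq.~(\ref{eq:r}) determines $r^{(3)}$ exactly when $X=0$. We
quote only their values for $N_c=3$, the second one from Ref.~\cite{MCS}:
\begin{equation}
u^{(3)}=-578.47-14.295\,\nl+3.1181\,\nl^2\,,\qquad
\tilde b_{30}=12834-1899.8\,\nl+50.054\,\nl^2\,.
\end{equation}
We obtain
\begin{align}
r^{(1)}&=4C_A\,,\\
r^{(2)}&=C_A^2\left(\frac{1568}{27}+\frac{2\pi^2}{3}-10\zeta_3+\frac{13\pi^4}{180}\right)
-\frac{320}{27}\,C_A\nl\,,\label{eq:r2}\\
r^{(3)}&=30612-4231.7\,\nl+103.27\,\nl^2+X\,w_3\qquad(N_c=3)\,.\label{eq:r3}
\end{align}
The last digits in Eq.~(\ref{eq:r3}) inherit the rounding of $\tilde b_{30}$. Setting $L=0$ and
$\mu=2m$ in Eq.~(\ref{eq:HS}), we find for the matching coefficients with $\nl=5$
\begin{equation}
\label{eq:ratioH}
\frac{\sigma^{\rm H}_{gg,{\bf 8}_S}}{\sigma^{\rm H}_{gg,{\bf 1}}}
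=\frac{H_{gg,{\bf 8}_S}}{H_{gg,{\bf 1}}}\,
\exp\left[3\,\frac{\as}{\pi}+22.45\left(\frac{\as}{\pi}\right)^2
+188\left(\frac{\as}{\pi}\right)^3+{\cal O}(\as^4)\right].
\end{equation}
At one loop the exponential supplies $C_A\as/\pi$ in Eq.~(\ref{eq:CM}), and the rest of that
equation comes from the virtual ratio.

We turn to the dependence on $N$, which we can determine fully in every channel. The soft
function is the same for a pair at rest and for an elementary particle of mass $2m$. For the latter,
the amplitude evolves with the anomalous dimension $\Gamma$ in Eq.~(8) of Ref.~\cite{LS}. All three
invariants $2p_i\cdot p_j$ equal $4m^2$, and color conservation reduces its real part to
\begin{equation}
{\rm Re}\,\Gamma=-(C_1+C_2)\,\gamma_{\rm cusp}\ln\frac{\mu}{2m}+\gamma^i+\gamma^j
+C_3\,\gamma_Q+2X\,{\cal F}_{h2}(1)\,a^3+{\cal O}(a^4)\,.
\end{equation}
The factor 2 counts the two orderings of the massless partons. The argument of ${\cal F}_{h2}$ is
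$\varrho=v^2\,n\cdot\bar n/(2\,v\cdot n\;v\cdot\bar n)=1$. The function given in Ref.~\cite{LS} is the real part in the
physical region, which is what we need; this was confirmed independently in Ref.~\cite{QXYY}. The
product of the squared amplitude, $S$ and the parton densities does not depend on $\mu$, and the
parton densities do not depend on ${\bf I}$. Therefore
\begin{equation}
\label{eq:RGE}
\frac{d}{d\ln\mu}\ln\frac{S_{ij,{\bf 8}}}{S_{ij,{\bf 1}}}=-2\gamma\,,\qquad
\gamma=C_A\,\gamma_Q+2X\,{\cal F}_{h2}(1)\,a^3+{\cal O}(a^4)\,.
\end{equation}
The heavy-parton anomalous dimension per unit Casimir is \cite{GHKM,BLS}
\begin{align}
\gamma_Q^{(1)}&=-2\,,\qquad
\gamma_Q^{(2)}=C_A\left(-\frac{98}{9}+\frac{2\pi^2}{3}-4\zeta_3\right)+\frac{20}{9}\nl\,,\nonumber\\
\gamma_Q^{(3)}&=C_A^2\left(-\frac{343}{9}+\frac{304\pi^2}{27}-\frac{740\zeta_3}{9}
-\frac{22\pi^4}{45}-\frac{4\pi^2\zeta_3}{3}+36\zeta_5\right)\nonumber\\
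&\quad+C_A\nl\left(\frac{178}{27}-\frac{40\pi^2}{27}+\frac{248\zeta_3}{9}\right)
+C_F\nl\left(\frac{55}{3}-16\zeta_3\right)+\frac{8}{27}\nl^2\,.
\end{align}

The function ${\cal F}_{h2}$ is a combination of harmonic polylogarithms of $x=\sqrt\varrho$, with
kernels $1/x$ for the index $0$ and $1/(1\mp x)$ for the indices $\pm1$. We add an index $e$ for the
difference of the last two kernels, $2x/(1-x^2)$. Equation (15) of Ref.~\cite{LS} then reads
\begin{align}
{\cal F}_{h2}&=128\,\big(H_{-1,1,0,0}+H_{1,-1,0,0}-H_{e,0,0,0}\big)
+128(\zeta_2+\zeta_3)H_{e,0}-96(\zeta_3+\zeta_4)H_e\nonumber\\
&\quad-128\zeta_2\big(H_{0,e,0}+H_{e,0,0}\big)
+256\,\big(H_{e,0,e,0,0}+H_{0,e,0,0,0}+H_{e,0,0,0,0}\big)\nonumber\\
&\quad+48(2\zeta_2\zeta_3+\zeta_5)\,.
\end{align}
Some of its terms diverge at $x=1$, so we take the limit in three groups. A word made of $p$
zeros, one $e$ and $q\ge1$ zeros has the value $(-1)^q\binom{p+q}{p}2^{-p-q}\zeta_{p+q+1}$. These
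words and the constant add up to $64\zeta_2\zeta_3-144\zeta_4$. For the remaining terms of weight five we
change variables to $\varrho$ and integrate by parts twice:
\begin{equation}
256H_{e,0,e,0,0}-96\zeta_4H_e\;\to\;
32\left[\int_0^1d\varrho\,\frac{{\rm Li}_2(\varrho)\ln^2\varrho}{2(1-\varrho)}-\zeta_2\zeta_3\right]
=64\zeta_2\zeta_3-176\zeta_5\,.
\end{equation}
The integral is Euler's sum $\sum_{k>j\geq1}k^{-3}j^{-2}=3\zeta_2\zeta_3-\frac{11}{2}\zeta_5$. At weight
four we use $H_{1,0,0}(1)=\zeta_3$ and $H_{-1,0,0}(1)=\frac34\zeta_3$, and again integrate by parts twice:
\begin{equation}
128\big(H_{-1,1,0,0}+H_{1,-1,0,0}\big)-96\zeta_3H_e\;\to\;224\,\zeta_3\ln2-128\,I\,.
\end{equation}
Here $I$ is a standard alternating Euler sum,
\begin{align}
I&=\int_0^1\frac{dx}{x}\,\ln x\,\ln(1-x)\ln(1+x)\nonumber\\
&=2\,{\rm Li}_4(\tfrac12)-\frac{27}{16}\zeta_4+\frac74\zeta_3\ln2
-\frac12\zeta_2\ln^22+\frac{1}{12}\ln^42\,.
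\end{align}
The sum of the three groups is
\begin{equation}
\label{eq:F1}
{\cal F}_{h2}(1)=128\zeta_2\zeta_3-176\zeta_5+72\zeta_4-256\,{\rm Li}_4(\tfrac12)
+64\zeta_2\ln^22-\frac{32}{3}\ln^42\approx64.166\,.
\end{equation}

We now solve Eq.~(\ref{eq:RGE}) with the boundary value (\ref{eq:r}) at $\mu_s=2m/\Nb$:
\begin{equation}
\label{eq:solution}
\ln\frac{S_{ij,{\bf 8}}}{S_{ij,{\bf 1}}}
=r\big(a(\mu_s)\big)-2\int_{\mu_s}^{\mu}\frac{d\mu'}{\mu'}\,\gamma\big(a(\mu')\big)\,.
\end{equation}
To convert this to the form (\ref{eq:Delta}) we follow Refs.~\cite{BNX,BFS1}. Let
$\delta D=D_{ij,{\bf 8}}-D_{ij,{\bf 1}}$ and $\partial=d/d\ln\mu_s$. Then
$\partial a=-2\beta_0a^2-2\beta_1a^3-\dots$, with $\beta_0=\frac{11}{3}C_A-\frac23\nl$ and
$\beta_1=\frac{34}{3}C_A^2-\frac{10}{3}C_A\nl-2C_F\nl$. The derivative of Eq.~(\ref{eq:solution}) with
respect to $\ln N$ is $-(2\gamma+\partial r)$. In Eq.~(\ref{eq:Delta}) the term with $A_{ij}$ cancels in the
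difference between octet and singlet. With $y=N(1-z)$, the same derivative becomes
$-\int_0^\infty dy\,e^{-y}(ye^{\gamma_E})^{\partial}\,\delta D$ at large $N$. Hence
\begin{equation}
e^{\gamma_E\partial}\,\Gamma(1+\partial)\,\delta D
=\left(1+\frac{\zeta_2}{2}\partial^2+\dots\right)\delta D=2\gamma+\partial r\,.
\end{equation}
The first two orders are $\delta D^{(1)}=-4C_A$ and $\delta D^{(2)}=2\gamma^{(2)}-8\beta_0C_A$, in agreement with
Refs.~\cite{BCMN,BFS1,CMS}. The third order is
$\delta D^{(3)}=2\gamma^{(3)}-2\beta_1r^{(1)}-4\beta_0r^{(2)}+16\zeta_2\beta_0^2C_A$, that is,
\begin{align}
\label{eq:D3}
\delta D^{(3)}&=C_A^3\left(-\frac{82510}{81}+\frac{1312\pi^2}{27}-\frac{160\zeta_3}{9}
-\frac{55\pi^4}{27}-\frac{8\pi^2\zeta_3}{3}+72\zeta_5\right)\nonumber\\
&\quad+C_A^2\nl\left(\frac{29852}{81}-\frac{128\pi^2}{9}+\frac{256\zeta_3}{9}+\frac{26\pi^4}{135}\right)
+C_AC_F\nl\left(\frac{158}{3}-32\zeta_3\right)\nonumber\\
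&\quad+C_A\nl^2\left(-\frac{2512}{81}+\frac{32\pi^2}{27}\right)+4X\,{\cal F}_{h2}(1)\,.
\end{align}
Equations (\ref{eq:main}), (\ref{eq:r3}) and (\ref{eq:D3}), with $X$ from Eq.~(\ref{eq:X}), are our
principal results.

Two checks are available. The first is the two-loop octet soft function, which Czakon and Fiedler
\cite{CF} computed directly from real-emission diagrams with incoming light-like lines. As given in
Eqs.~(3.17) and (3.18) of Ref.~\cite{PS}, its constants are $S^{(1)}_{\bf 1}=C_1\pi^2/3$,
$S^{(1)}_{\bf 8}=S^{(1)}_{\bf 1}+4C_A$ and
\begin{equation}
S^{(2)}_{\bf 8}-S^{(2)}_{\bf 1}=C_A^2\left(\frac{1784}{27}+\frac{2\pi^2}{3}-10\zeta_3+\frac{13\pi^4}{180}\right)
+\frac{4\pi^2}{3}C_AC_1-\frac{320}{27}C_A\nl\,.
\end{equation}
Taking the logarithm subtracts $8C_A^2+\frac43\pi^2C_AC_1$. What is left agrees term by term with
Eq.~(\ref{eq:r2}), which used no input from that calculation.

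The second check is at three loops and bypasses both $\widetilde B$ and the singlet function. The
highest power of $\nl$ in $\ln S$ comes from one gluon carrying a chain of quark loops. For any gluon
momentum $k$, the eikonal current $J$ of the three lines obeys
\begin{equation}
-J^2=\frac{4C_1}{n\cdot k\;\bar n\cdot k}-\frac{C_3}{(v\cdot k)^2}\qquad(C_1=C_2)\,.
\end{equation}
Only the last term contributes to the ratio of octet to singlet. With $j-1$ quark loops it gives the bare
contribution $C_A\,a_0^j(\beta_0/\epsilon)^{j-1}G(\epsilon,j\epsilon)/(j\epsilon)$ at $\ell=0$. Here
$\beta_0$ stands for $-\frac23\nl$, $a_0=a/(1+\beta_0a/\epsilon)$, and
\begin{equation}
G(\epsilon,t)=\frac{2\,e^{\gamma_E(\epsilon-2t)}\,\Gamma(1-t)}{(1-2t)\,\Gamma(1+t-\epsilon)}
\left[\frac{6\,e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\,\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}\right]^{t/\epsilon-1}
=\sum_{p,q}G_{pq}\,\epsilon^pt^q\,.
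\end{equation}
The finite part of such a series is
$r^{(j)}=C_A\beta_0^{j-1}\big[(-1)^{j-1}G_{j0}/j+(j-1)!\,G_{0j}\big]$, see Ref.~\cite{BG}, and Ref.~\cite{GM} for the
corresponding treatment of $\widetilde B$. The expansions we need are
\begin{align}
\tfrac12G(\epsilon,0)&=1-\tfrac53\epsilon-\tfrac13\epsilon^2+\big(2\zeta_3-\tfrac13\big)\epsilon^3+\dots\,,\nonumber\\
\tfrac12G(0,t)&=1+\tfrac{11}{3}t+\tfrac{157}{18}t^2+\big(\tfrac{2951}{162}+\tfrac23\zeta_3\big)t^3+\dots\,.
\end{align}
They give $r^{(2)}=\frac{160}{9}C_A\beta_0$ and $r^{(3)}=\big(\frac{5884}{81}+4\zeta_3\big)C_A\beta_0^2$. The
first agrees with the $\nl$ term of Eq.~(\ref{eq:r2}). The second equals $103.27\,\nl^2$ for $N_c=3$, as in
Eq.~(\ref{eq:r3}).

To see the size of the new terms we take $N_c=3$, $\nl=5$ and $\mu=2m$. The expansion of
Eq.~(\ref{eq:solution}) is then
\begin{align}
\ln\frac{S_{ij,{\bf 8}}}{S_{ij,{\bf 1}}}&=a\,(12L+12)+a^2\,(92L^2+281.45L+359.24)\nonumber\\
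&\quad+a^3\,\big[940.44L^3+4779.5L^2+12482L+12035+X\,(w_3-256.66L)\big]+{\cal O}(a^4)\,.
\end{align}
At order $a^3$ the first two terms follow from lower orders, and the others are new. For
$\as(2m)=0.098$ the constants at one, two and three loops contribute $0.094$, $0.022$ and $0.006$ to the
exponent in Eq.~(\ref{eq:ratioH}). The three-loop constant thus raises the weight of the gluonic octet
relative to the singlet by about $0.6\%$. This is not a prediction for the cross section, since the unknown
virtual term enters at the same order.

For the anomalous dimension, Eq.~(\ref{eq:D3}) gives
\begin{equation}
\delta D^{(3)}_{gg,{\bf 8}_S}=-7841.2\,,\qquad
\delta D^{(3)}_{q\bar q,{\bf 8}}=-8033.7\,,\qquad
\delta D^{(3)}_{gg,{\bf 8}_A}=-8996.2\,.
\end{equation}
Through two loops $\delta D$ is the same for all three octets. At three loops it depends on how
the octet was formed, so no single parameter of the kind used in Ref.~\cite{PS} describes all channels. The two
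channels present at Born level differ by only $2.5\%$.

%
\section{Summary and Implications Beyond N$^3$LL}
\label{sec:summary}

We have shown that through three loops the threshold soft function for a massive state of any color
depends on only three universal functions. Two of them are known from Drell--Yan production and from
boosted heavy-quark jets. The third has a vanishing color coefficient for the symmetric octet. This gives the
full three-loop soft function in that channel, and with it the soft-radiation part of the singlet--octet
difference of the three-loop matching coefficients. The antisymmetric octet starts at NNLO, so all
leading-power soft functions needed for gluon fusion at N$^3$LO are now known.

We have also derived the three-loop difference $D_{ij,{\bf 8}}-D_{ij,{\bf 1}}$ for all channels. The other
ingredients of Eq.~(\ref{eq:sigma}) at N$^3$LL are available: the three-loop singlet function
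$D_{ij,{\bf 1}}$ \cite{MV,LM}, the four-loop function $A_{ij}$ \cite{HKM,MPS}, and the two-loop matching
coefficients \cite{BCF}. The Sudakov cross section is therefore determined at this accuracy. Our derivation
does not refer to the nature of the heavy state. It applies equally to color octet quarkonium in an
$S$-wave and to an elementary color octet.

Several things are still missing. The full three-loop matching coefficients require the three-loop virtual
amplitudes at threshold, for both the singlet and the octet. We have not computed them. In quark annihilation
they also require the number $w_3$. Its color factor $-N_c/4$ is smaller than the leading one, $C_A^3$, by
$1/(4N_c^2)$, but we have no estimate of $w_3$ itself. It could be obtained by carrying the calculation of
Ref.~\cite{LS} one order further in $\epsilon$ at the single point $\varrho=1$.

Equation~(\ref{eq:sigma}) also does not contain all terms that are enhanced at threshold. As explained in
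Ref.~\cite{PS}, further logarithms of the quark velocity arise at N$^3$LO from the heavy-quark potentials, and
from power-suppressed interactions multiplied by Coulomb singularities. Some of these were only estimated there for the octet,
and our results do not bear on them.

Finally, we have no reason to expect Eq.~(\ref{eq:main}) to hold at four loops. Quartic Casimir invariants and
connected graphs with five attachments appear at that order, and the classification of color factors would
have to be repeated.

\end{document}
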